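\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\rd}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
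\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nor}[2]{\|#1\|_{#2}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of the cholesteric helix]{Nonlinear stability and large-time profile of the cholesteric helix for the Ericksen--Leslie system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ericksen--Leslie system for a cholesteric liquid crystal in $\R^3$, with arbitrary positive Frank constants and arbitrary strictly dissipative Leslie coefficients. Its ground state is a helix. We prove that small localized perturbations give global solutions which converge uniformly to the helix. The decay rate is optimal for the velocity, and optimal up to a logarithm for the director. We also identify the large-time profile of the director as the fundamental solution of the smectic-type wave equation predicted by the coarse-grained theory of Lubensky and de Gennes. In particular, the perturbation does not in general decay in $L^2$. The proof combines a moving frame, the Bloch--Fourier decomposition, and a Lyapunov functional on each Bloch fiber.
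\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Introduction and main results}
We consider the Ericksen--Leslie system
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&\rd_t\bv+\bv\cdot\nabla\bv+\nabla P=\dv(\sigma^E+\sigma^L),&&\dv\bv=0,\\
&\gamma_1\bN+\gamma_2\Pi_{\bn}D\bn=\bg,&&|\bn|=1,
\end{aligned}
\right.
\end{equation}
on $[0,\infty)\times\R^3$, associated with the chiral Oseen--Frank energy $E=\int W\,dx$, where
\begin{equation}\label{OF}
W=\frac{k_1}2(\dv\bn)^2+\frac{k_2}2(\bn\cdot\curl\bn+1)^2+\frac{k_3}2|\bn\times\curl\bn|^2,\qquad k_1,k_2,k_3>0.
\end{equation}
The unknowns are the velocity $\bv$ and the director $\bn$. The pressure $P$ is eliminated by the Leray projection $\PP$. We write $D$ and $\Omega$ for the symmetric and antisymmetric parts of $\nabla\bv=(\rd_jv_i)_{ij}$, and set
\[
\Pi_\bn=I-\bn\otimes\bn,\qquad \bN=\rd_t\bn+\bv\cdot\nabla\bn-\Omega\bn,\qquad \bg=-\Pi_\bn\frac{\delta E}{\delta\bn}.
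\]
The Ericksen and Leslie stresses are $\sigma^E_{ij}=-\rd_i\bn\cdot\rd W/\rd(\rd_j\bn)$ and
\[
\sigma^L=\al_1(\bn\cdot D\bn)\bn\otimes\bn+\al_2\bN\otimes\bn+\al_3\bn\otimes\bN+\al_4D+\al_5D\bn\otimes\bn+\al_6\bn\otimes D\bn,
\]
and $\gamma_1=\al_3-\al_2$, $\gamma_2=\al_6-\al_5$. Our only assumption on the Leslie coefficients is strict dissipation: for some $c>0$,
\begin{equation}\label{diss}
\begin{aligned}
&\al_1(\bn\cdot D\bn)^2+\al_4|D|^2+(\al_5+\al_6)|D\bn|^2\\
&\qquad+\gamma_1|\bN|^2+(\al_2+\al_3+\gamma_2)\bN\cdot D\bn\ \ge\ c\,(|D|^2+|\bN|^2)
\end{aligned}
\end{equation}
whenever $|\bn|=1$, $\bN\perp\bn$, and $D$ is symmetric and trace-free. Parodi's relation is not assumed.

System \eqref{EL} is the standard model for the isothermal flow of a cholesteric liquid crystal \cite{Eri,Les68,Les69,Ste}. We have normalized the density and the preferred twist to $1$ by scaling, and omitted the saddle-splay term, which is a null Lagrangian. The energy density is nonnegative and vanishes on the helix
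\begin{equation}\label{helix}
\bh(x)=(0,\cos x_1,\sin x_1),\qquad \dv\bh=0,\qquad \curl\bh+\bh=0 .
\end{equation}
Thus $(\bn,\bv)=(\bh,0)$ is a stationary solution and a ground state.

The formal linear theory of this state goes back to Lubensky \cite{Lub} and de Gennes; see \cite{dGP}. It predicts that at large scales the helix behaves like a stack of smectic layers, which resist compression at second order in the wave number and bending only at fourth order. To our knowledge, it has remained open whether the helix is asymptotically stable for \eqref{EL}, and whether this formal theory describes the nonlinear solutions. We answer both questions affirmatively for small localized perturbations.

Put $\cH^k=H^{k+1}(\R^3)\times H^k_\sigma(\R^3)$, where the subscript $\sigma$ means divergence-free, and denote its norm by $\nor{\cdot}{k}$. We fix an integer $s\ge2$ and set
\[
X_T=C([0,T];\cH^s)\cap L^2(0,T;\cH^{s+1}).
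\]
The following local result is proved in Appendix \ref{SA}.

\begin{prop}[Local well-posedness]\label{P1}
There exist $\eps_1,C>0$ with the following property. If $|\bn_0|=1$ and $\nor{(\bn_0-\bh,\bv_0)}{s}\le\eps_1$, then \eqref{EL} has a unique solution with these initial data such that $(\bn-\bh,\bv)\in X_1$. Its norm in $X_1$ is at most $C\nor{(\bn_0-\bh,\bv_0)}{s}$.
\end{prop}

Our first main result is the stability of the helix.

\begin{thm}[Time decay estimates]\label{T1}
Assume \eqref{diss}. There exist $\eps_0,C>0$ with the following property. Let $|\bn_0|=1$ and $\bv_0=\PP\bff$, and suppose that
\[
\eps:=\nor{\bn_0-\bh}{H^{s+1}\cap W^{2,1}}+\nor{\bff}{H^s\cap W^{1,1}}\le\eps_0 .
\]
Then the solution is global, $(\bn-\bh,\bv)\in X_T$ for every $T$, and for all $t\ge0$,
\begin{gather}
\nor{\bv(t)}{H^s}+\nor{\dv\bn(t)}{H^s}+\nor{\curl\bn(t)+\bn(t)}{H^s}\le C\eps(1+t)^{-\frac34},\label{T1a}\\
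\nor{\bn(t)-\bh}{H^{s+1}}\le C\eps,\qquad
\nor{\bn(t)-\bh}{L^\infty}\le C\eps\,\frac{\log(2+t)}{1+t}.\label{T1b}
\end{gather}
\end{thm}

To describe the large-time profile, write $x=(x_1,x')$ and $\bJ=(0,-\sin x_1,\cos x_1)$, and set
\begin{equation}\label{nu}
\nu=\frac{\al_4(\al_3+\al_4+\al_6)}{\al_3+2\al_4+\al_6}.
\end{equation}
We have $\al_4>0$ and $\al_3+\al_4+\al_6>0$, and hence $\nu>0$. Indeed, apply \eqref{diss} with $\bn=\be_2$ and with $(D,\bN)$ equal to $(\be_1\otimes\be_3+\be_3\otimes\be_1,0)$ and to $(\be_1\otimes\be_2+\be_2\otimes\be_1,\be_1)$. Let $\Gamma$ solve
\begin{equation}\label{eff}
\rd_t^2\Gamma-\nu\Delta'\rd_t\Gamma-k_2\rd_1^2\Gamma+\tfrac38k_3(\Delta')^2\Gamma=0,\qquad \Gamma|_{t=0}=0,\quad\rd_t\Gamma|_{t=0}=\delta_0,
\end{equation}
where $\Delta'=\rd_2^2+\rd_3^2$. Explicitly,
\[
\widehat\Gamma(t,\xi)=e^{-\nu|\xi'|^2t/2}\,\frac{\sin(t\varpi)}{\varpi},\qquad
\varpi^2=k_2\xi_1^2+\big(\tfrac38k_3-\tfrac14\nu^2\big)|\xi'|^4,
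\]
where $\varpi$ may be imaginary. This gives $|\widehat\Gamma(1,\xi)|\lesssim e^{-c|\xi'|^2}(1+|\xi_1|)^{-1}$ and
\[
\Gamma(t,x)=t^{-1}\Gamma(1,x_1/t,x'/\sqrt t).
\]
In particular, $\nor{\Gamma(t)}{L^2}$ is a finite positive constant for $t>0$.

\begin{thm}[Asymptotic profile]\label{T2}
In the setting of Theorem \ref{T1}, let $\bp=(p_1,p')=\int\bff\,dx$. Then
\begin{equation}\label{T2a}
\lim_{t\to\infty}\nor{\bn(t)-\bh+p_1\Gamma(t)\bJ}{L^2}=0 .
\end{equation}
If $p_1\ne0$, then
\begin{equation}\label{T2b}
\lim_{t\to\infty}\nor{\bn(t)-\bh}{L^2}=|p_1|\nor{\Gamma(1)}{L^2}>0,\qquad\liminf_{t\to\infty}t\nor{\bn(t)-\bh}{L^\infty}>0 .
\end{equation}
If $p'\neq0$, then $\liminf_{t\to\infty}t^{3/4}\nor{\bv(t)}{L^2}>0$.
\end{thm}

\begin{remark}
Every smooth $\bv_0\in L^2$ with $\dv\bv_0=0$ and compactly supported vorticity has the form $\PP\bff$ with $\bff\in C_0^\infty$. In that case $\bp=\frac12\int x\times\curl\bv_0\,dx$ is the hydrodynamic impulse. By \eqref{T2a}, an impulse along the axis of the helix displaces the layers by an amount of order $t^{-1}$, on a region of length $t$ and width $\sqrt t$.
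\end{remark}

\begin{remark}
Theorem \ref{T2} shows that \eqref{T1a} and the first bound in \eqref{T1b} are optimal, and that the second bound in \eqref{T1b} is optimal up to the logarithm. We do not know whether the logarithm can be removed.
\end{remark}

\begin{remark}
An equation of the form \eqref{eff}, with the elastic constants $k_2$ and $\frac38k_3$, is the prediction of the formal theory \cite{Lub,dGP,RL}. The number $\nu$ is the harmonic mean of the Miesowicz viscosities $\frac12\al_4$ and $\frac12(\al_3+\al_4+\al_6)$. The new point in Theorem \ref{T2} is the proof that \eqref{eff} governs the nonlinear dynamics.
\end{remark}

\subsection{Outline and ideas of the proof}
The plan is taken from Shimizu \cite{Shi}, who treated a helical state of the Landau--Lifshitz--Gilbert equation. One removes the constraint $|\bn|=1$ with a frame moving along the helix, applies the Bloch transform in $x_1$ and the Fourier transform in $x'$, and estimates low and high frequencies separately. In \cite{Shi} the linear part is a multiple of a scalar self-adjoint operator whose lowest band is comparable to $|\xi|^2$, and the perturbation decays like a solution of the heat equation. Three things are different here.

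First, the elastic energy is degenerate. Its lowest band is comparable to $\xi_1^2+|\xi'|^4$ (Section \ref{S3}).

Second, the coupling to the flow makes the linear operator non-self-adjoint, and the Leray projection makes it discontinuous at $\xi=0$. We therefore do not expand eigenvalues. Instead we add to the energy of each fiber a cross term between the mean velocity and the mean phase of the helix, in the manner of Shizuta and Kawashima \cite{SK}. This shows that the energy of a low fiber decays like $e^{-c|\xi|^2t}$, in spite of the degeneracy (Section \ref{S4}).

Third, the phase $\theta$ does not decay in $L^2$. In a frame attached to $\bh$, the nonlinearity contains terms $\theta\nabla\theta$. Their $L^1$ norm is of order $t^{-1/2}$, which just fails to be square integrable in time. We remove them by letting the frame follow the displaced layers (Section \ref{S2}). This is a version of the phase modulation used for wave trains \cite{DSSS}, combined with the locking of the director to the layers described in \cite{Lub,RL}.

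Theorem \ref{T1} is proved in Section \ref{S5}. In Section \ref{S6} we rescale the fiber equations and pass to the limit, as in periodic homogenization, to obtain Theorem \ref{T2}.

\subsection{Related works}
For nematics, where the term $1$ is absent from \eqref{OF}, strong solutions with the full Leslie stress were constructed by Wang, Zhang and Zhang \cite{WZZ} for equal Frank constants. Unequal constants were treated by Wang and Wang \cite{WW} and by Hieber, Li and Wilke \cite{HLW}. Global existence or stability near constant directors is proved in \cite{WZZ,HP}, and decay in $\R^3$ for a simplified model in \cite{DQS}. Wu, Xu and Liu \cite{WXL} proved stability near local minimizers for a penalized model on a torus, and Segatti and Wu \cite{SW} proved convergence to equilibrium for smectic-A flow with periodic conditions. These results concern either constant directors or compact domains. For static problems for cholesterics, see \cite{Bed}.

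The use of Bloch waves to prove diffusive stability is due to Schneider \cite{Sch}; see also \cite{Uec}. The closest results to ours are \cite{Shi} and the work of Chowdhary, Haberle, Ofori-Atta and Wu \cite{CHOW}. The latter treats Swift--Hohenberg rolls at the zigzag boundary, where the same quartic degeneracy occurs. Neither involves a fluid, and in both the slow mode is purely diffusive.

\subsection{Notations}
Implicit constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $s$, the $k_j$ and the $\al_j$, unless stated otherwise. We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $(\dv\sigma)_i=\sum_j\rd_j\sigma_{ij}$. On $\T=\R/2\pi\Z$, we write $\av f$ for the mean of $f$, and $\inp fg=\av{f\cdot\bar g}$, $\|f\|^2=\inp ff$. We regard $\bh$ and $\bJ=\bh'$ as functions of one variable, evaluated at $x_1$ when no argument is shown. Finally,
\[
\omega(\xi)=|\xi_1|+|\xi'|^2,\qquad\text{so that}\qquad|\{\xi\in\R^3:\omega(\xi)\le r\}|=\pi r^2 .
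\]

\section{Reduction via moving frame}\label{S2}

In this section $(\bn-\bh,\bv)\in X_T$ is a solution satisfying
\begin{equation}\label{small}
\sup_{t\in[0,T]}\nor{(\bn-\bh,\bv)(t)}{s}\le\eps_2,
\end{equation}
where $\eps_2\in(0,\eps_1]$ is a sufficiently small fixed number.

\subsection{Angle variables}
The frame $\{\be_1,\bh,\bJ\}$ is orthonormal and positively oriented. There are unique small functions $\theta,\phi$ such that
\[
\bn=\cos\phi\,\bh(\Theta)+\sin\phi\,\be_1,\qquad\Theta=x_1+\theta .
\]
The map $\bn-\bh\mapsto(\theta,\phi)$ is a pointwise smooth change of variables, periodic in $x_1$. Put $\ba=\cos\phi\,\be_1-\sin\phi\,\bh(\Theta)$. Then $\rd_j\bn=\cos\phi\,\bJ(\Theta)\rd_j\Theta+\ba\,\rd_j\phi$ and $\ba\times\bn=\bJ(\Theta)$. It follows that
\[
\dv\bn=w_1,\qquad\bn\cdot\curl\bn+1=w_2,\qquad-\bn\times\curl\bn=(\bn\cdot\nabla)\bn=w_3\ba+w_4\bJ(\Theta),
\]
where the strain $w=(w_1,\dots,w_4)$ is given by
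\begin{equation}\label{w}
\begin{aligned}
w_1&=\ba\cdot\nabla\phi+\cos\phi\,\bJ(\Theta)\cdot\nabla\theta,&
w_2&=\bJ(\Theta)\cdot\nabla\phi-\cos\phi\,\ba\cdot\nabla\theta+\sin^2\phi,\\
w_3&=\bn\cdot\nabla\phi,&
w_4&=\cos\phi\,(\sin\phi+\bn\cdot\nabla\theta).
\end{aligned}
\end{equation}
Thus $W=\frac12\Lambda w\cdot w$ with $\Lambda=\operatorname{diag}(k_1,k_2,k_3,k_3)$. With $G=(\delta E/\delta\theta,\delta E/\delta\phi)$, we have
\[
\bg=-\frac{G_1}{\cos\phi}\bJ(\Theta)-G_2\ba,\qquad
\sigma^E_{ij}=-\rd_i\Theta\,\frac{\rd W}{\rd(\rd_j\theta)}-\rd_i\phi\,\frac{\rd W}{\rd(\rd_j\phi)} .
\]
Since $\gamma_1>0$ by \eqref{diss}, we may substitute $\bN=\gamma_1^{-1}(\bg-\gamma_2\Pi_\bn D\bn)$. Then \eqref{EL} becomes
\begin{equation}\label{ang}
\begin{aligned}
\rd_t\theta&=-v_1-\bv\cdot\nabla\theta+(\cos\phi)^{-1}\bJ(\Theta)\cdot(\bN+\Omega\bn),\\
\rd_t\phi&=-\bv\cdot\nabla\phi+\ba\cdot(\bN+\Omega\bn),\\
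\rd_t\bv&=\PP\dv(\sigma^E+\sigma^L-\bv\otimes\bv).
\end{aligned}
\end{equation}

We record the structure of these equations. The letter $m$ denotes any smooth function that is $2\pi$-periodic in $x_1$. The strain is affine in $(\nabla\theta,\nabla\phi)$, with coefficients depending on $(\Theta,\phi)$. Hence $G$ is a sum of terms $\rd_j(m(x_1,\theta,\phi)w_l)$ and $m(x_1,\theta,\phi,\nabla\theta,\nabla\phi)w_l$, and $\sigma^E$ is a sum of terms of the second kind. Moreover, $\bN+\Omega\bn$ and $\sigma^L$ are linear in $(\nabla\bv,G)$, with coefficients depending on $(\Theta,\phi)$. By the Leibniz rule, the first two right-hand sides of \eqref{ang} and the stress in the third are therefore finite sums of terms
\begin{equation}\label{str}
\rd^\beta\Psi,\qquad|\beta|\le1,\qquad\Psi=m(x_1,\theta,\phi,\nabla\theta,\nabla\phi,\bv)\,Y,
\end{equation}
where $Y$ is a component of $(\bv,w)$.

\subsection{The linearized system}
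For $u=(u_1,u_2)$, the linearization of \eqref{w} at the helix is
\begin{equation}\label{B}
\cB u=\big(\rd_1u_2+\bJ\cdot\nabla u_1,\ \ \bJ\cdot\nabla u_2-\rd_1u_1,\ \ \bh\cdot\nabla u_2,\ \ u_2+\bh\cdot\nabla u_1\big).
\end{equation}
The linearization of $G$ is $Lu$, where $L=\cB^*\Lambda\cB$. The linearization of $\sigma^E$ is
\[
\Sigma_{ij}[\cB u]=-\delta_{i1}\,\Lambda\cB u\cdot\frac{\rd(\cB u)}{\rd(\rd_ju_1)}.
\]
Since $u_1$ enters \eqref{B} only through its gradient, $\dv\Sigma[\cB u]=(Lu)_1\be_1$.

Let $A$ be a trace-free matrix with symmetric and antisymmetric parts $D,\Omega$, and let $G\in\C^2$. Put
\[
\bg=-G_1\bJ-G_2\be_1,\qquad\bN=\gamma_1^{-1}(\bg-\gamma_2\Pi_\bh D\bh).
\]
Let $S[A,G]$ be the Leslie stress formed from $(\bh,D,\bN)$, and let
\[
R[A,G]=\big(\bJ\cdot(\bN+\Omega\bh),\ \be_1\cdot(\bN+\Omega\bh)\big).
\]
The linearized system, with a forcing term $F=(F^u,F^v)$, is
\begin{equation}\label{lin}
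\left\{
\begin{aligned}
\rd_tu&=-(v_1,0)+R[\nabla\bv,Lu]+F^u,\\
\rd_t\bv&=\PP\big((Lu)_1\be_1+\dv(S[\nabla\bv,Lu]+F^v)\big).
\end{aligned}
\right.
\end{equation}
For real $A$ and $G$, the definitions of $\gamma_1,\gamma_2$ give $S:\Omega=-\bg\cdot\Omega\bh$, while $R\cdot G=-\bg\cdot(\bN+\Omega\bh)$. So $S:A-R\cdot G=S:D+\bg\cdot\bN$, which is the left-hand side of \eqref{diss}. Taking real and imaginary parts, we obtain for complex $A$ and $G$
\begin{equation}\label{pos}
\Re\big(S[A,G]:\bar A-R[A,G]\cdot\bar G\big)\gtrsim|D|^2+|G|^2 .
\end{equation}

\subsection{A frame that follows the layers}
Let $\delta\in(0,\frac12)$ be the constant of Proposition \ref{P2} below. For any $U=(u,\bv)$ we define
\begin{equation}\label{split}
\begin{gathered}
\widehat\psi=\mathbf 1_{\{|\xi|\le\delta\}}\widehat u_1,\qquad u^\flat=(\psi,-\bh\cdot\nabla\psi),\qquad u^\sharp=u-u^\flat,\\
y=(\bv,\ u^\sharp,\ \nabla u^\sharp,\ \rd_1\psi,\ \nabla^2\psi).
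\end{gathered}
\end{equation}
We will see that $y$ collects the quantities controlled by the energy.

For the solution under consideration, we choose
\begin{equation}\label{udef}
u_1=\theta,\qquad u_2=\phi+\big(\bh(x_1+\psi)-\bh(x_1)\big)\cdot\nabla\psi .
\end{equation}
Equivalently,
\begin{equation}\label{back}
\theta=\psi+u_1^\sharp,\qquad\phi=-\bh(x_1+\psi)\cdot\nabla\psi+u_2^\sharp .
\end{equation}
Thus the tilt $\phi$ is measured relative to the displaced layers. Since $\widehat\psi$ has bounded support, the correction in \eqref{udef} and each of its derivatives have $L^1\cap L^2$ norm $O(\nor\psi{L^2}^2)$. Hence $U\in X_T$, and
\begin{equation}\label{equiv}
\nor{(\bn-\bh,\bv)}{s}\sim\nor\psi{L^2}+\nor y{H^s},\qquad
\nor u{W^{2,1}}\lesssim\nor{\bn-\bh}{W^{2,1}\cap H^{s+1}} .
\end{equation}

\begin{lem}\label{L1}
The pair $U=(u,\bv)$ solves \eqref{lin} with a forcing term that satisfies
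\begin{align}
\nor F{H^k}&\lesssim\big(\nor\psi{L^\infty}+\nor y{H^2}\big)\nor y{H^{k+1}},\qquad0\le k\le s,\label{N1}\\
\nor F{W^{1,1}}&\lesssim\big(\nor\psi{L^2}+\nor y{H^2}\big)\nor y{H^2}.\label{N2}
\end{align}
Moreover, $\nor{\dv\bn}{H^s}+\nor{\curl\bn+\bn}{H^s}\lesssim\nor y{H^s}$.
\end{lem}

\begin{proof}
\textit{Step 1.} Put $q=(0,\rd_2\psi,\rd_3\psi)$ and $\zeta=(\psi,q,y)$. By \eqref{back}, the quantities $\theta,\phi,\nabla\theta,\nabla\phi$ are smooth functions of $(x_1,\zeta)$. The same is then true of $w$ and of each $\Psi$ in \eqref{str}. Regard $\zeta$ as an independent variable. At $y=0$ we have $\bv=0$ and
\[
\Theta=x_1+\psi,\qquad\nabla\theta=q,\qquad\phi=-\bh(\Theta)\cdot q,\qquad\nabla\phi=-(\bJ(\Theta)\cdot q)(\be_1+q).
\]
When these are inserted in \eqref{w}, the terms linear in $q$ cancel. Hence $\Psi(x_1,\psi,q,0)=O(|q|^2)$, and Taylor's formula gives
\begin{equation}\label{tay}
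\Psi=\rd_y\Psi(x_1,0)\,y+\cN,
\end{equation}
where $\cN$ is a finite sum of terms $m(x_1,\zeta)\zeta_jy_l$ and $m(x_1,\zeta)q_jq_l$.

The pair $(\theta,\phi)$ and its gradient differ from $u$ and its gradient by $O(|\zeta|^2)$. So the linear terms in \eqref{tay} add up to the linear part of \eqref{lin}, evaluated at $(u,\bv)$. Therefore $F$ is a sum of terms $\rd^\beta\cN$ with $|\beta|\le1$, plus the following term in the equation for $u_2$:
\[
F_*=\rd_t(u_2-\phi)=\big(\bJ(x_1+\psi)\cdot\nabla\psi\big)\rd_t\psi+\big(\bh(x_1+\psi)-\bh(x_1)\big)\cdot\nabla\rd_t\psi .
\]

\textit{Step 2.} Put $\mu=\nor\psi{L^\infty}+\nor y{H^2}$. Then $\mu\lesssim1$ and $\nor\zeta{L^\infty}\lesssim\mu$. Let $0\le k\le s+1$. By Bernstein's inequality, $\nor\psi{W^{k+1,\infty}}\lesssim\nor\psi{L^\infty}$. So $m(x_1,\psi,q,0)$ is bounded in $W^{k,\infty}$, and Moser's inequality gives
\[
\nor{m(x_1,\zeta)-m(x_1,\psi,q,0)}{H^k}\lesssim\nor y{H^k}.
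\]
Consequently, for any function $f$,
\begin{equation}\label{mult}
\nor{m(x_1,\zeta)f}{H^k}\lesssim\nor f{H^k}+\nor y{H^k}\nor f{L^\infty}.
\end{equation}
We have $\nor{\zeta_jy_l}{H^k}\lesssim\mu\nor y{H^k}$. Since $q_jq_l$ has bounded Fourier support, the Gagliardo--Nirenberg inequality gives
\[
\nor{q_jq_l}{H^k}\lesssim\nor{\nabla\psi}{L^4}^2\lesssim\nor\psi{L^\infty}\nor{\nabla^2\psi}{L^2}\le\mu\nor y{L^2}.
\]
Both products are $O(\mu)$ in $L^\infty$. Hence
\begin{equation}\label{NH}
\nor\cN{H^k}\lesssim\mu\nor y{H^k},\qquad\nor\Psi{H^k}\lesssim\nor y{H^k}.
\end{equation}
By \eqref{mult}, multiplication by $m(x_1,\zeta)$ is bounded on $H^2$. Using also $\nor{\nabla\psi}{L^2}^2\le\nor\psi{L^2}\nor{\nabla^2\psi}{L^2}$, we get
\[
\nor\cN{W^{2,1}}\lesssim\nor\zeta{H^2}\nor y{H^2}+\nor q{H^2}^2\lesssim\big(\nor\psi{L^2}+\nor y{H^2}\big)\nor y{H^2}.
\]
Thus the terms $\rd^\beta\cN$ satisfy \eqref{N1} and \eqref{N2}.

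\textit{Step 3.} By \eqref{str} and \eqref{NH}, for each $k$ we have
\[
\nor{\rd_t\psi}{H^k}\lesssim\nor{\rd_t\theta}{H^{-1}}\lesssim\nor y{L^2}.
\]
Hence $\nor{F_*}{H^s}\lesssim\nor\psi{L^\infty}\nor y{L^2}$ and $\nor{F_*}{W^{1,1}}\lesssim\nor\psi{L^2}\nor y{L^2}$. Finally, $\dv\bn=w_1$ and $\curl\bn+\bn=w_2\bn+\bn\times(w_3\ba+w_4\bJ(\Theta))$ are sums of terms of the form $\Psi$. The last claim therefore follows from \eqref{NH}.
\end{proof}

\section{Spectral analysis}\label{S3}

\subsection{Bloch--Fourier decomposition}
For $\xi\in\cZ=[-\frac12,\frac12]\times\R^2$ and $f\in L^2(\R^3)$, set
\[
f_\xi(x_1)=\sum_{k\in\Z}e^{ikx_1}\widehat f(\xi+k\be_1).
\]
Then $\av{f_\xi}=\widehat f(\xi)$, and the Fourier inversion formula and Plancherel's theorem give
\begin{equation}\label{bloch}
f(x)=\frac1{(2\pi)^3}\int_\cZ e^{ix\cdot\xi}f_\xi(x_1)\,d\xi,\qquad\nor f{L^2}^2=\frac1{(2\pi)^3}\int_\cZ\|f_\xi\|^2d\xi .
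\end{equation}
If $f\in W^{1,1}$, then $|\widehat f(\xi+k\be_1)|\lesssim(1+|k|)^{-1}\nor f{W^{1,1}}$. So $f_\xi$ is defined for every $\xi$, and
\begin{equation}\label{sup}
\sup_{\xi\in\cZ}\|f_\xi\|\lesssim\nor f{W^{1,1}} .
\end{equation}

The transform commutes with multiplication by $2\pi$-periodic functions of $x_1$, and turns $\nabla$ into $\nabla_\xi=\be_1\rd_1+i\xi$. Note that $\|\nabla_\xi f\|\ge|\xi|\,\|f\|$ for $\xi\in\cZ$. We denote the transforms of $\cB$ and $L$ by $\cB_\xi$ and $L_\xi=\cB_\xi^*\Lambda\cB_\xi$. The Leray projection acts on the $k$-th Fourier mode as the matrix $\PP(\xi+k\be_1)$, where $\PP(\xi)=I-\xi\otimes\xi/|\xi|^2$.

The operators $\bh\cdot\nabla_\xi$ and $\bJ\cdot\nabla_\xi$ are skew-adjoint, and $[\rd_1,\bJ\cdot\nabla_\xi]=-\bh\cdot\nabla_\xi$. Expanding the squares in \eqref{B}, we find
\[
\|\cB_\xi u\|^2=\|\nabla_\xi u\|^2+\|u_2\|^2+4\Re\inp{\bh\cdot\nabla_\xi u_1}{u_2}.
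\]
Therefore
\begin{equation}\label{gar}
\|\nabla_\xi u\|^2\le2\|\cB_\xi u\|^2+C\|u\|^2 .
\end{equation}

\subsection{Lower bound for the elastic energy}
The slow direction in each fiber is $\Phi_\xi=(1,-i\bh\cdot\xi)$. By \eqref{B},
\begin{equation}\label{BPhi}
\cB_\xi\Phi_\xi=\big(\xi_1\,\bh\cdot\xi,\ \ (\bJ\cdot\xi)(\bh\cdot\xi)-i\xi_1,\ \ (\bh\cdot\xi)^2,\ \ 0\big).
\end{equation}

\begin{prop}\label{P2}
There exists $\delta\in(0,\frac12)$ such that the following hold for $\xi\in\cZ$ and $u\in H^1(\T;\C^2)$.

\textup{(i)} If $|\xi|\le\delta$, write $u=b\Phi_\xi+u^\sharp$ with $b=\av{u_1}$. Then
\[
\|\cB_\xi u\|\sim\omega(\xi)|b|+\nor{u^\sharp}{H^1(\T)} .
\]

\textup{(ii)} If $|\xi|\ge\delta$, then $\|\cB_\xi u\|\sim\|u\|+\|\nabla_\xi u\|$.
\end{prop}

\begin{proof}
(i) The operator $\cB_\xi-\cB_0$ is multiplication by a matrix of size $O(|\xi|)$. Hence
\[
\cB_\xi u=b\,\cB_\xi\Phi_\xi+\cB_0u^\sharp+O(|\xi|\,\|u^\sharp\|),\qquad\cB_0u^\sharp=(\rd_1u_2^\sharp,\,-\rd_1u_1^\sharp,\,0,\,u_2^\sharp).
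\]
Since $|\cB_\xi\Phi_\xi|\lesssim\omega$, the upper bound follows.

The second and third components of $\cB_0u^\sharp$ have mean zero. Those of $\cB_\xi\Phi_\xi$ have means $-i\xi_1$ and $\frac12|\xi'|^2$. Therefore
\[
\omega|b|\lesssim\|\cB_\xi u\|+|\xi|\,\|u^\sharp\|.
\]
Since $\av{u_1^\sharp}=0$, Poincar\'e's inequality now gives
\[
\nor{u^\sharp}{H^1(\T)}\lesssim\|\cB_0u^\sharp\|\lesssim\|\cB_\xi u\|+|\xi|\,\|u^\sharp\|.
\]
For small $\delta$ the last term can be absorbed, which proves (i).

(ii) By \eqref{gar}, it suffices to prove $\|u\|\lesssim\|\cB_\xi u\|$. For large $|\xi|$ this follows from \eqref{gar} and $\|\nabla_\xi u\|\ge|\xi|\,\|u\|$. Suppose that it fails on the remaining compact set of $\xi$. Then \eqref{gar} and the compact embedding $H^1(\T)\subset L^2(\T)$ produce $\xi\in\cZ\setminus\{0\}$ and $u\ne0$ with $\cB_\xi u=0$.

If $\xi'\neq0$, then $\bh\cdot\xi\ne0$ almost everywhere. The third component of \eqref{B} gives $u_2=0$, and the fourth then gives $u_1=0$. If $\xi'=0$, the fourth component gives $u_2=0$ and the second gives $(\rd_1+i\xi_1)u_1=0$. Since $0<|\xi_1|\le\frac12$, again $u_1=0$. This is a contradiction.
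\end{proof}

Proposition \ref{P2} implies $\min\{\omega,1\}\|u\|\lesssim\|\cB_\xi u\|$. Since $\|\cB_\xi u\|^2\sim\inp{L_\xi u}u\le\|L_\xi u\|\,\|u\|$, we obtain
\begin{equation}\label{gap}
\min\{\omega,1\}^2\inp{L_\xi u}u\lesssim\|L_\xi u\|^2,\qquad u\in H^2(\T).
\end{equation}
The decomposition in (i) is the transform of \eqref{split}, with $b=\widehat\psi(\xi)$. Hence, by \eqref{bloch},
\begin{equation}\label{yE}
\nor y{L^2}^2\sim\nor\bv{L^2}^2+\nor{\cB u}{L^2}^2\sim\int_\cZ\big(\|\bv_\xi\|^2+\inp{L_\xi u_\xi}{u_\xi}\big)\,d\xi .
\end{equation}

\section{Linear estimates}\label{S4}

In this section $U=(u,\bv)$ solves \eqref{lin} with a given forcing term $F$, and $\psi,u^\sharp,y$ are defined by \eqref{split}.

\subsection{Preliminary lemma}
Pair the first equation of \eqref{lin} with $Lu$ and the second with $\bv$, and add. The two terms containing $v_1(Lu)_1$ cancel. By \eqref{pos} and the identity $2\nor D{L^2}^2=\nor{\nabla\bv}{L^2}^2$ for divergence-free fields, we obtain
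\begin{equation}\label{en}
\frac d{dt}\big(\nor\bv{L^2}^2+\inp{Lu}u_{L^2}\big)+c\big(\nor{\nabla\bv}{L^2}^2+\nor{Lu}{L^2}^2\big)\le C\nor F{L^2}^2 .
\end{equation}

\begin{lem}\label{L2}
For $U(0)\in\cH^s$ and $F\in L^2(0,T;H^s)$, system \eqref{lin} has a unique solution $U\in X_T$. There is a quadratic form $Q_s(U)\sim\nor Us^2$ such that
\begin{equation}\label{Qs}
\frac d{dt}Q_s(U)+c\nor U{s+1}^2\le C\big(\nor U0^2+\nor F{H^s}^2\big).
\end{equation}
\end{lem}

\begin{proof}
Put $Q_0(U)=\nor\bv{L^2}^2+\inp{(L+1)u}u_{L^2}$. By \eqref{gar}, $Q_0(U)\sim\nor U0^2$. The coefficients of $L$ are smooth and periodic, so \eqref{gar} and difference quotients show that $L+1\colon H^2\to L^2$ is an isomorphism. Together with \eqref{en}, this yields
\begin{equation}\label{Q0}
\frac d{dt}Q_0(U)+c\nor U1^2\le C\big(\nor U0^2+\nor F{L^2}^2\big).
\end{equation}
The same computation shows that, when $\cH^0$ carries the scalar product of $Q_0$, the bilinear form of \eqref{lin} is bounded on $\cH^1$ and coercive on $\cH^1$ relative to $\cH^0$. By Lions' theorem \cite[Chapter 3]{LM}, such a problem has a unique solution in $C([0,T];\cH^0)\cap L^2(0,T;\cH^1)$ for data in $\cH^0$ and forcing in $L^2(0,T;(\cH^1)')$. This applies to $F\in L^2(0,T;L^2)$.

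For $1\le|\beta|\le s$, the derivative $\rd^\beta U$ solves \eqref{lin} with forcing $\rd^\beta F$ plus commutators. Here we write $(Lu)_1\be_1=\dv\Sigma[\cB u]$, so that the commutators in the second equation are in divergence form. Their $L^2$ norm is $O(\nor U{|\beta|})$. Difference quotients and induction on $|\beta|$ give $U\in X_T$.

Now put $Q_s(U)=\sum_{|\beta|\le s}Q_0(\rd^\beta U)$ and sum \eqref{Q0}. This gives \eqref{Qs} with $\nor Us^2$ in place of $\nor U0^2$. The interpolation inequality $\nor Us\le\kappa\nor U{s+1}+C_\kappa\nor U0$, with $\kappa$ small, completes the proof.
\end{proof}

\subsection{High-frequency estimate}
The right-hand side of \eqref{Qs} contains $\nor\psi{L^2}$, which does not decay. The next estimate involves only $y$.

\begin{prop}[High-frequency estimate]\label{P3}
There exists $c_0>0$ such that
\begin{multline*}
\nor{y(t)}{H^s}^2+\int_0^te^{-c_0(t-\tau)}\nor y{H^{s+1}}^2d\tau\\
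\lesssim e^{-c_0t}\nor{y(0)}{H^s}^2+\nor{y(t)}{L^2}^2+\int_0^te^{-c_0(t-\tau)}\big(\nor y{L^2}^2+\nor F{H^s}^2\big)d\tau .
\end{multline*}
\end{prop}

\begin{proof}
The pair $U^\sharp=(u^\sharp,\bv)$ solves \eqref{lin} with forcing
\[
\big(F^u-\rd_tu^\flat+R[0,Lu^\flat],\ \ F^v+S[0,Lu^\flat]+\Sigma[\cB u^\flat]\big).
\]
By \eqref{BPhi}, $\cB u^\flat$ involves only $\rd_1\psi$ and $\nabla^2\psi$. So $\nor{\cB u^\flat}{H^{s+1}}\lesssim\nor y{L^2}$. By \eqref{lin} and \eqref{yE},
\[
\nor{\rd_tu^\flat}{H^s}\lesssim\nor{\rd_tu_1}{H^{-1}}\lesssim\nor y{L^2}+\nor F{L^2}.
\]
Hence \eqref{Qs}, applied to $U^\sharp$, gives
\[
\frac d{dt}Q_s(U^\sharp)+c_0Q_s(U^\sharp)+c\nor{U^\sharp}{s+1}^2\lesssim\nor y{L^2}^2+\nor F{H^s}^2
\]
for some $c_0,c>0$. We integrate in time and use $\nor y{H^k}\sim\nor{U^\sharp}k+\nor y{L^2}$.
\end{proof}

\subsection{Low-frequency estimate}
Fix $\xi\in\cZ\setminus\{0\}$ and consider the transform of \eqref{lin}, which is a system on $\T$. As in Lemma \ref{L2}, it has a unique solution for data in $H^1(\T)\times L^2(\T)$ with $\nabla_\xi\cdot\bv_\xi=0$, and for $F_\xi\in L^2(0,T;L^2(\T))$. We write $(u_\xi,\bv_\xi)$ for this solution. At each time, it agrees with the transform of $U$ for almost every $\xi$. Set
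\begin{gather*}
G=L_\xi u_\xi,\qquad\cP_\xi=\inp G{u_\xi},\qquad\cE_\xi=\|\bv_\xi\|^2+\cP_\xi,\\
\cD_\xi=\|\nabla_\xi\bv_\xi\|^2+\|G\|^2,\qquad\varrho_\xi=\cD_\xi^{1/2}+\|F_\xi\| .
\end{gather*}
The means $b=\av{u_{\xi,1}}$ and $V=\av{\bv_\xi}$ satisfy
\begin{equation}\label{mean}
\rd_tb=-V_1+O(\varrho_\xi),\qquad\rd_tV=\PP(\xi)\big(\av{G_1}\be_1+i\av{S+F^v_\xi}\xi\big),
\end{equation}
where $S=S[\nabla_\xi\bv_\xi,G]$ and $\av{S+F_\xi^v}=O(\varrho_\xi)$.

\begin{prop}[Fiber estimate]\label{P4}
There exists $c_1>0$ such that, with $\rho=\min\{|\xi|,1\}$,
\begin{gather}
\cE_\xi(t)\lesssim e^{-c_1\rho^2t}\cE_\xi(0)+\int_0^te^{-c_1\rho^2(t-\tau)}\|F_\xi\|^2d\tau,\label{fib1}\\
\int_0^t\varrho_\xi^2\,d\tau\lesssim\cE_\xi(0)+\int_0^t\|F_\xi\|^2d\tau .\label{fib2}
\end{gather}
\end{prop}

\begin{proof}
We omit the subscript $\xi$ on the solution and on $\cP,\cE,\cD,\varrho,F$. The computation leading to \eqref{en} gives
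\begin{equation}\label{enf}
\rd_t\cE+c\cD\le C\|F\|^2,
\end{equation}
and \eqref{fib2} follows. If $|\xi|>\delta$, then $\cD\gtrsim\cE$ by \eqref{gap}, and \eqref{fib1} follows as well.

Let $|\xi|\le\delta$. Then $|\xi|^2\le\omega$. By Proposition \ref{P2} and \eqref{gap},
\begin{equation}\label{facts}
|\xi|^2|b|\lesssim\cP^{1/2},\qquad|\xi|^2\|\bv\|^2+\xi_1^2\cP\lesssim\cD .
\end{equation}
The missing dissipation is $|\xi'|^2\cP$. We recover it from
\[
I=-|\xi|^2\Re(V_1\bar b),
\]
which satisfies $|I|\lesssim\cE$ by \eqref{facts}.

Since $\be_1\cdot\PP(\xi)\be_1=|\xi'|^2/|\xi|^2$, equations \eqref{mean} give
\[
\rd_tI=-|\xi'|^2\Re\big(\av{G_1}\bar b\big)+|\xi|^2|V_1|^2+O\big(|\xi|^3|b|\varrho+|\xi|^2|V_1|\varrho\big).
\]
On the other hand, $\cP=\av{G_1}\bar b+\inp G{u-(b,0)}$, and Proposition \ref{P2} gives
\[
\|u-(b,0)\|\lesssim|\xi||b|+\cP^{1/2}.
\]
Combining these with \eqref{facts}, we obtain
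\[
\rd_tI\le-|\xi'|^2\cP+C|\xi|\cP^{1/2}\varrho+C\varrho^2\le-\tfrac12|\xi|^2\cP+C'\varrho^2 .
\]
In the last step we used $\xi_1^2\cP\lesssim\varrho^2$ and Young's inequality.

For a small fixed $\kappa>0$, the functional $\cE+\kappa I$ is comparable to $\cE$. By \eqref{enf} and \eqref{facts}, it satisfies
\[
\rd_t(\cE+\kappa I)+c_1|\xi|^2(\cE+\kappa I)\le C\|F\|^2 .
\]
This proves \eqref{fib1}.
\end{proof}

\section{Nonlinear estimate}\label{S5}

We return to a solution of \eqref{EL} with data as in Theorem \ref{T1}, and define $u$ by \eqref{udef}. With $c_0$ from Proposition \ref{P3}, set
\begin{multline*}
M(T)=\sup_{t\in[0,T]}\Big\{\nor{\psi(t)}{L^2}+(1+t)^{\frac34}\big(\nor{\psi(t)}{L^\infty}+\nor{y(t)}{H^s}\big)\\
+(1+t)^{\frac34}\Big[\int_0^te^{-c_0(t-\tau)}\nor y{H^{s+1}}^2d\tau\Big]^{\frac12}\Big\}.
\end{multline*}

\begin{prop}[Nonlinear estimate]\label{P5}
Suppose that \eqref{small} holds on $[0,T]$, and put $K=\eps+M(T)^2$. Then $M(T)\le C_0K$ with $C_0$ independent of $T$. Moreover,
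\begin{equation}\label{Linf}
\nor{\psi(t)}{L^\infty}+\nor{u^\sharp(t)}{L^\infty}\lesssim K\,\frac{\log(2+t)}{1+t},\qquad t\in[0,T].
\end{equation}
\end{prop}

Before proving this, we deduce the first main result from it.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $T^*$ be the supremum of the times $T$ for which the solution exists on $[0,T]$ and satisfies \eqref{small}. For small $\eps_0$, Proposition \ref{P1} gives $T^*\ge1$. The function $M$ is continuous on $[0,T^*)$, with $M(0)\lesssim\eps$ and $M\le C_0(\eps+M^2)$. Hence $M\lesssim\eps$ on $[0,T^*)$ if $\eps_0$ is small.

By \eqref{equiv}, $\nor{(\bn-\bh,\bv)(t)}s\lesssim\eps$ on $[0,T^*)$. If $T^*$ were finite, Proposition \ref{P1}, applied at time $T^*-\frac12$, would extend the solution and \eqref{small} beyond $T^*$. So $T^*=\infty$, and the first bound in \eqref{T1b} holds. Estimate \eqref{T1a} follows from Lemma \ref{L1}. The second bound in \eqref{T1b} follows from \eqref{back}, \eqref{Linf} and Bernstein's inequality.
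\end{proof}

The next two subsections prove Proposition \ref{P5}. We write $M=M(T)$. By Lemma \ref{L1}, for $t\in[0,T]$,
\begin{equation}\label{Fb}
\nor F{W^{1,1}}\lesssim M^2(1+t)^{-\frac34},\quad\nor F{L^2}\lesssim M^2(1+t)^{-\frac32},\quad\nor F{H^s}\lesssim M\nor y{H^{s+1}} .
\end{equation}

\subsection{Low-frequency bound}
Let $0<|\xi|\le\delta$. By \eqref{equiv}, \eqref{sup} and $\bv_0=\PP\bff$, we have $\cE_\xi(0)+|b(0)|^2\lesssim\eps^2$. By \eqref{sup} and \eqref{Fb}, we have $\int_0^T\|F_\xi\|^2dt\lesssim M^4$. So Proposition \ref{P4} gives
\begin{equation}\label{unif}
\cE_\xi(t)+\int_0^t\varrho_\xi^2\,d\tau\lesssim K^2 .
\end{equation}
Put $\lambda=1+t$. Splitting the integral in \eqref{fib1} at $t/2$, we also get
\begin{equation}\label{Er}
\cE_\xi(t)\lesssim K^2e^{-c\lambda|\xi|^2}+r_\xi,\qquad r_\xi=\int_{t/2}^t\|F_\xi\|^2d\tau .
\end{equation}
By \eqref{bloch} and \eqref{Fb},
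\begin{equation}\label{r}
\int_\cZ r_\xi\,d\xi\lesssim K^2\lambda^{-2}.
\end{equation}
In particular,
\begin{equation}\label{Elow}
\int_{|\xi|\le\delta}\cE_\xi\,d\xi\lesssim K^2\lambda^{-\frac32},\qquad\int_{|\xi|\le\delta}\cE_\xi^{1/2}d\xi\lesssim K\lambda^{-1}.
\end{equation}

There are two bounds for $\widehat\psi(t,\xi)=b(t)$:
\begin{equation}\label{two}
|\widehat\psi(t,\xi)|\lesssim K\lambda,\qquad|\widehat\psi(t,\xi)|\lesssim\omega^{-1}\cE_\xi(t)^{1/2}.
\end{equation}
The first follows by integrating \eqref{mean} and using \eqref{unif}. The second is Proposition \ref{P2}.

The set $\{\omega\le1/\lambda\}$ has measure $\pi\lambda^{-2}$. By the first bound, it contributes $O(K)$ to $\nor{\widehat\psi}{L^2}$ and $O(K/\lambda)$ to $\nor{\widehat\psi}{L^1}$. On the complement we use the second bound, with \eqref{Er} and \eqref{r}. For any $\ell\ge1$,
\begin{equation}\label{tail}
\int_{\omega>\ell/\lambda}|\widehat\psi|^2d\xi\lesssim K^2\int_{\R^3}\frac{e^{-c\lambda|\xi'|^2}}{(|\xi_1|+\ell/\lambda)^2}\,d\xi+\frac{\lambda^2}{\ell^2}\int_\cZ r_\xi\,d\xi\lesssim\frac{K^2}\ell .
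\end{equation}
Similarly,
\begin{align*}
\int_{\omega>1/\lambda}|\widehat\psi|\,d\xi
&\lesssim K\int_{|\xi|\le\delta}\frac{e^{-c\lambda|\xi'|^2/2}}{|\xi_1|+1/\lambda}\,d\xi+\Big(\int_{1/\lambda<\omega\le1}\frac{d\xi}{\omega^2}\Big)^{\frac12}\Big(\int_\cZ r_\xi\,d\xi\Big)^{\frac12}\\
&\lesssim K\lambda^{-1}\log(1+\lambda).
\end{align*}
We conclude that
\begin{equation}\label{psi}
\nor{\psi(t)}{L^2}\lesssim K,\qquad\nor{\psi(t)}{L^\infty}\lesssim K\,\frac{\log(2+t)}{1+t}.
\end{equation}

\subsection{High-frequency bound}
Integrating \eqref{fib1} over $|\xi|>\delta$ and using \eqref{Fb}, we get
\begin{equation}\label{Ehigh}
\int_{\cZ\cap\{|\xi|>\delta\}}\cE_\xi\,d\xi\lesssim e^{-ct}\eps^2+M^4\int_0^te^{-c(t-\tau)}(1+\tau)^{-3}d\tau\lesssim K^2\lambda^{-3}.
\end{equation}
With \eqref{Elow} and \eqref{yE}, this gives $\nor{y(t)}{L^2}\lesssim K\lambda^{-3/4}$. By \eqref{Fb} and the definition of $M$,
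\[
\int_0^te^{-c_0(t-\tau)}\nor F{H^s}^2d\tau\lesssim M^4\lambda^{-\frac32}.
\]
Proposition \ref{P3} therefore yields
\begin{equation}\label{yhigh}
\nor{y(t)}{H^s}^2+\int_0^te^{-c_0(t-\tau)}\nor y{H^{s+1}}^2d\tau\lesssim K^2\lambda^{-\frac32}.
\end{equation}
Together with \eqref{psi}, this proves $M\lesssim K$.

It remains to bound $u^\sharp$ in $L^\infty$. Write $u^\sharp=u^{\rm lo}+u^{\rm hi}$, according to whether $|\xi|\le\delta$ or $|\xi|>\delta$ in the inversion formula \eqref{bloch}. By Proposition \ref{P2} and \eqref{Elow},
\[
\nor{u^{\rm lo}}{L^\infty}\lesssim\int_{|\xi|\le\delta}\nor{u_\xi^\sharp}{H^1(\T)}\,d\xi\lesssim K\lambda^{-1}.
\]
By \eqref{Ehigh}, $\nor{u^{\rm hi}}{H^1}\lesssim K\lambda^{-3/2}$. By \eqref{yhigh}, $\nor{u^{\rm hi}}{H^2}\le\nor{u^\sharp}{H^2}\lesssim K\lambda^{-3/4}$. Agmon's inequality gives $\nor{u^{\rm hi}}{L^\infty}\lesssim K\lambda^{-9/8}$. This proves \eqref{Linf}, and Proposition \ref{P5} follows. \qed

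\section{Asymptotic profile}\label{S6}

In this section we prove Theorem \ref{T2}. All the estimates of Section \ref{S5} now hold for $t\ge0$, with $K\lesssim\eps$.

\subsection{Limit of the rescaled fiber equations}
For $\eta\in\R^3$ with $\eta'\ne0$ and for large $T$, put $\xi=(\eta_1/T,\eta'/\sqrt T)$. For $\tau\in[0,1]$ define
\[
b^T(\tau)=T^{-1}\av{u_{\xi,1}(T\tau)}.
\]

\begin{prop}\label{P6}
For each such $\eta$, we have $b^T(1)\to-p_1\widehat\Gamma(1,\eta)$ as $T\to\infty$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $\eta$.

\textit{Step 1: weak limits.} Evaluating the right-hand sides at time $T\tau$, we set
\begin{gather*}
\bv^T=\bv_\xi,\qquad V^T=\av{\bv_\xi},\qquad u^{\sharp,T}=u_\xi^\sharp,\qquad z^T=\cB_\xi u_\xi,\\
A^T=\sqrt T\,\nabla_\xi\bv_\xi,\qquad G^T=\sqrt T\,L_\xi u_\xi,\qquad F^T=\sqrt T\,F_\xi .
\end{gather*}
By \eqref{unif}, \eqref{two} and Proposition \ref{P2}, the families $b^T$, $\bv^T$, $z^T$, $u^{\sharp,T}$, $\rd_1u^{\sharp,T}$, $A^T$ and $G^T$ are bounded in $L^2((0,1)\times\T)$. By \eqref{sup} and \eqref{Fb},
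\[
\int_0^1\|F^T\|\,d\tau\lesssim T^{-1/4}.
\]
Given any sequence $T\to\infty$, we pass to a subsequence along which these families converge weakly. We denote the limits by $b,V,z,u^\sharp,A,G$. Here $\bv^T$ and $V^T$ have the same limit $V$, because $\|\bv^T-V^T\|\lesssim T^{-1/2}\|A^T\|$. From the definition of $A^T$,
\begin{equation}\label{A}
A_{1j}=i\eta_jV_1,\qquad\av{A_{j1}}=0,\qquad j=2,3 .
\end{equation}
Let $D,\Omega,\bg,\bN,S,R$ be formed from $(A,G)$ as in Section \ref{S2}.

By \eqref{mean} and \eqref{unif}, uniformly in $\tau$,
\begin{equation}\label{beq}
b^T(\tau)=-\int_0^\tau V_1^T\,d\tau'+O(T^{-1/2}).
\end{equation}
So $b^T(\tau)\to b(\tau)=-\int_0^\tau V_1\,d\tau'$ for every $\tau$.

\textit{Step 2: the equation for $V_1$.} Since $\Phi_\xi=(1,-i\bh\cdot\xi)$, we have
\[
\av{(L_\xi u_\xi)_1}=\inp{\Lambda\cB_\xi u_\xi}{\cB_\xi\Phi_\xi}-i\av{(L_\xi u_\xi)_2\,\bh\cdot\xi}.
\]
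Inserting this into \eqref{mean}, we obtain
\begin{multline*}
\rd_\tau V^T=\PP(\xi)\Big(\big(\inp{\Lambda z^T}{T\cB_\xi\Phi_\xi}-i\av{G_2^T\,\bh\cdot\eta}\big)\be_1\\
+i\av{S[A^T,G^T]+F^{v,T}}\sqrt T\xi\Big).
\end{multline*}
As $T\to\infty$, we have $\sqrt T\xi\to(0,\eta')$ and $\PP(\xi)\be_1\to\be_1$. In particular, $V_1^T(0)=\PP(\xi)\be_1\cdot\widehat\bff(\xi)\to p_1$. By \eqref{BPhi},
\[
T\cB_\xi\Phi_\xi\to\Xi:=\big(0,\ (\bJ\cdot\eta)(\bh\cdot\eta)-i\eta_1,\ (\bh\cdot\eta)^2,\ 0\big)
\]
uniformly on $\T$. We pass to the limit in the integrated equation and use $g_1=-G_2$. This gives
\begin{equation}\label{Veq}
\rd_\tau V_1=\inp{\Lambda z}\Xi+i\sum_{j=2,3}\av{S_{1j}+g_1h_j}\,\eta_j,\qquad V_1(0)=p_1 .
\end{equation}

\textit{Step 3: the elastic term.} The decomposition in Proposition \ref{P2} gives $z=b\,\Xi+\cB_0u^\sharp$. Hence $z_3=b(\bh\cdot\eta)^2$ and $\av{z_2}=-i\eta_1b$. Moreover, $\cB_\xi^*\Lambda z^T=T^{-1/2}G^T\to0$, so $\cB_0^*\Lambda z=0$. The first component of this equation is $k_2\rd_1z_2=0$. Thus $z_2=-i\eta_1b$. Since $\av{(\bh\cdot\eta)^4}=\frac38|\eta'|^4$, we obtain
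\begin{equation}\label{elas}
\inp{\Lambda z}\Xi=\big(k_2\eta_1^2+\tfrac38k_3|\eta'|^4\big)b .
\end{equation}

\textit{Step 4: the viscous term.} The equation for $u_{\xi,2}$, multiplied by $\sqrt T$, reads
\[
T^{-1/2}\rd_\tau u_2^{\sharp,T}-i(\bh\cdot\eta)\rd_\tau b^T=R_2[A^T,G^T]+F_2^{u,T}.
\]
In the limit, in the sense of distributions, $R_2=i(\bh\cdot\eta)V_1$. By \eqref{A}, this says $N_1+(\Omega\bh)_1=(A\bh)_1$, that is, $N_1=(D\bh)_1$.

Put $\mathbf d=(0,D_{12},D_{13})$, so that $N_1=(D\bh)_1=\mathbf d\cdot\bh$. Since $h_1=0$, the definitions of $\sigma^L,\gamma_1,\gamma_2$ give, for $j=2,3$,
\begin{equation}\label{Sj}
S_{1j}+g_1h_j=S_{j1}=\al_4d_j+(\al_3+\al_6)(\mathbf d\cdot\bh)h_j .
\end{equation}

Next, for $k\ne0$, take the $k$-th Fourier coefficient in $x_1$ of the equation for $\bv_\xi$, and multiply it by $\sqrt T$. The left-hand side is $T^{-1/2}\rd_\tau$ of a bounded family, so it tends to zero in distributions. Also $\PP(\xi+k\be_1)\to I-\be_1\otimes\be_1$. Hence the $k$-th Fourier coefficients of $S_{21}$ and $S_{31}$ vanish. In other words, $\mathbf s=(0,S_{21},S_{31})$ does not depend on $x_1$. Solving \eqref{Sj} for $\mathbf d$, we find
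\[
\mathbf d=\frac{\mathbf s\cdot\bh}{\al_3+\al_4+\al_6}\,\bh+\frac{\mathbf s\cdot\bJ}{\al_4}\,\bJ,\qquad\text{so}\qquad\av{\mathbf d}=\frac{\mathbf s}{2\nu}.
\]
On the other hand, $\av{\mathbf d}=\frac i2V_1(0,\eta')$ by \eqref{A}. Therefore $\mathbf s=i\nu V_1(0,\eta')$, and the last term of \eqref{Veq} equals $-\nu|\eta'|^2V_1$.

\textit{Step 5: conclusion.} By \eqref{beq}, \eqref{Veq}, \eqref{elas} and Step 4,
\[
b''+\nu|\eta'|^2b'+\big(k_2\eta_1^2+\tfrac38k_3|\eta'|^4\big)b=0,\qquad b(0)=0,\quad b'(0)=-p_1 .
\]
Thus $b(\tau)=-p_1\widehat\Gamma(\tau,\eta)$. This limit does not depend on the subsequence, and the proposition follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\mathfrak b^T(\eta)=T^{-1}\widehat\psi(T,\eta_1/T,\eta'/\sqrt T)$ for $T\ge1$. By Proposition \ref{P6}, $\mathfrak b^T\to-p_1\widehat\Gamma(1)$ almost everywhere along any sequence $T\to\infty$. By \eqref{two} and \eqref{tail},
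\[
|\mathfrak b^T|\lesssim\eps,\qquad\int_{\omega(\eta)>\ell}|\mathfrak b^T|^2d\eta\lesssim\frac{\eps^2}\ell\qquad(\ell\ge1).
\]
By dominated convergence on $\{\omega\le\ell\}$, the convergence holds in $L^2(\R^3)$. The rescaling preserves the $L^2$ norm. Hence $\nor{\psi(t)+p_1\Gamma(t)}{L^2}\to0$.

Next, $\bn-\bh=\theta\bJ+\phi\be_1+O(\theta^2+\phi^2)$. The quadratic term tends to zero in $L^2$ by \eqref{T1b}. By \eqref{back},
\[
\nor{\theta-\psi}{L^2}+\nor\phi{L^2}\lesssim\nor y{L^2}+\nor\psi{L^2}^{1/2}\nor y{L^2}^{1/2}\to0 .
\]
This proves \eqref{T2a} and the first part of \eqref{T2b}. By \eqref{T2a}, the functions
\[
x\mapsto t\,\big((\bn-\bh)\cdot\bJ\big)(t,tx_1,\sqrt t\,x')
\]
converge in $L^2$ to $-p_1\Gamma(1)$. If $p_1\ne0$, their $L^\infty$ norms cannot tend to zero along any sequence $t\to\infty$. This proves the second part of \eqref{T2b}.

Finally, let $\mathbf m(\xi)=\be_1\times\xi/|\xi'|$. This unit vector is orthogonal to $\be_1$ and to $\xi$. By \eqref{mean} and \eqref{unif}, for almost every $\xi$ with $|\xi|\le\delta$,
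\[
\big|\mathbf m\cdot\big(\widehat\bv(t,\xi)-\widehat\bff(\xi)\big)\big|\lesssim|\xi|\int_0^t\varrho_\xi\,d\tau\lesssim\eps|\xi|\sqrt t .
\]
The average of $|\mathbf m\cdot\bp|^2$ over any ball centered at the origin is $\frac12|p'|^2$, and $\widehat\bff$ is continuous with $\widehat\bff(0)=\bp$. Integrating over $|\xi|\le\kappa/\sqrt t$, we obtain
\[
\liminf_{t\to\infty}t^{3/2}\nor{\bv(t)}{L^2}^2\ge c\kappa^3\big(|p'|^2-C\eps^2\kappa^2\big).
\]
If $p'\ne0$, the right-hand side is positive for small $\kappa>0$.
\end{proof}

\appendix
\section{Local well-posedness}\label{SA}

\begin{proof}[Proof of Proposition \ref{P1}]
We work with $U=((\theta,\phi),\bv)$, without the correction \eqref{udef}. For small perturbations, Moser's inequality shows that $U\in X_T$ if and only if $(\bn-\bh,\bv)\in X_T$, with comparable norms.

By \eqref{str}, system \eqref{ang} is \eqref{lin} with a forcing term $F(U)$ that is a finite sum of terms
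\[
\rd^\beta\cN(x_1,\theta,\phi,\nabla\theta,\nabla\phi,\bv),\qquad|\beta|\le1 .
\]
Here $\cN$ is smooth, periodic in $x_1$, and vanishes to second order in the remaining variables. Since $s\ge2$, Moser's inequality gives, for $U$ and $\tilde U$ small in $\cH^s$,
\begin{multline*}
\nor{F(U)-F(\tilde U)}{H^s}\lesssim\big(\nor Us+\nor{\tilde U}s\big)\nor{U-\tilde U}{s+1}\\
+\big(\nor U{s+1}+\nor{\tilde U}{s+1}\big)\nor{U-\tilde U}s .
\end{multline*}
Therefore
\begin{equation}\label{lip}
\nor{F(U)-F(\tilde U)}{L^2(0,T;H^s)}\lesssim\big(\nor U{X_T}+\nor{\tilde U}{X_T}\big)\nor{U-\tilde U}{X_T}.
\end{equation}
By Lemma \ref{L2} and Gronwall's inequality, the solution of \eqref{lin} satisfies, uniformly for $T\le1$,
\[
\nor U{X_T}\le C_1\big(\nor{U(0)}s+\nor F{L^2(0,T;H^s)}\big).
\]
Consider the map that sends $U$ to the solution of \eqref{lin} with the given data and with forcing $F(U)$. If $\eps_1$ is small, it is a contraction on the ball of radius $2C_1\nor{U(0)}s$ in $X_1$. Its fixed point is the desired solution.

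Suppose that another solution in $X_1$ agrees with this one up to a time $t_0<1$. By continuity, it is small in $\cH^s$ on a short interval $[t_0,t_0+t_1]$. Its norm in $L^2(t_0,t_0+t_1;\cH^{s+1})$ tends to zero with $t_1$. By \eqref{lip}, the two solutions agree on such an interval. Uniqueness follows.
\end{proof}

\end{document}
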